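\documentclass[aps,pra,amsmath,amssymb,onecolumn]{revtex4}
\newcommand{\bk}{\boldsymbol{k}}

\begin{document}

\title{Maximizing the Chern number with non-Abelian hopping on square lattices:\\
Application to multi-flavor atomic insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, to leading order in the number $N$ of atomic flavors, the largest Chern number of a square-lattice insulator with matrix hopping between nearest neighbors only. A transfer-matrix argument gives $|\nu|\le (N-1)^2$, whatever the filling and the size of the gap. We then construct insulators realizing every integer with $|\nu|\le N^2-6N^{3/2}-16N$. The maximum is therefore $N^2[1-O(N^{-1/2})]$, asymptotically twice the value offered by uniform gauge potentials of the Hofstadter type. The construction couples Fermi lines at their crossings, through matrices derived from a rational curve all of whose nodes are Dirac points. We also give a simpler, explicit model with $|\nu|=N(N-1)/2$ for every even $N$.
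\end{abstract}

\maketitle

\section{Introduction}

The Hall conductivity of a two-dimensional band insulator, in units of $e^2/h$, is the Chern number $\nu$ of its filled bands \cite{TKNN}. The same integer gives the net number of chiral modes along an edge \cite{Hatsugai}. Haldane's honeycomb model showed that it can be non-zero without a net magnetic field, using complex hopping between second neighbors \cite{Haldane}. Laser-assisted tunneling in an optical lattice is essentially limited to first neighbors, but it can act on the internal state of the atom, as a non-Abelian gauge potential does \cite{Osterloh}. Goldman, Gerbier and Lewenstein used this to trade hopping range for flavors. They obtained $\nu=\pm1$ from two-flavor models on a square lattice with no diagonal links \cite{GGL}.

With $N$ flavors, the models of this class have the Bloch Hamiltonian
\begin{equation}
H(\bk)=F+Ue^{ik_x}+U^\dagger e^{-ik_x}+Ve^{ik_y}+V^\dagger e^{-ik_y},
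\label{model}
\end{equation}
where $F=F^\dagger$, $U$ and $V$ are $N\times N$ matrices. As in Ref.~\cite{GGL}, the hopping matrices need not be unitary. We absorb the Fermi energy in $F$ and call $H$ an \emph{insulator} if $H(\bk)$ is invertible for all $\bk$. Then $\nu$ is the total Chern number of the negative-energy bands. We denote by $\nu_{\max}(N)$ the largest $|\nu|$ among these insulators.

The best benchmark we know of comes from Barnett, Boyd and Galitski \cite{BBG}. They mapped $N$ copies of the Hofstadter model with flux $1/N$ onto a model of the form \eqref{model}, and found $|\nu|=3$ for $N=3$. Combined with the gap labels of Ref.~\cite{TKNN}, their mapping yields $|\nu|=N\lfloor (N-1)/2\rfloor\approx N^2/2$. Other routes to large Chern numbers use more distant hoppings \cite{Yang,Sticlet,Udagawa}. Among upper bounds, those of Refs.~\cite{Onishi,Prudencio} depend on the gap and become weak as it closes. Arriagada Cort\'es and Juri\v{c}i\'c recently found the exact maxima for an isotropic family of two-band models with up to thirteenth-neighbor hopping \cite{ACJ}. They point out that multiband systems require a replacement for their two-band signature relation.

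In this work, we prove that
\begin{equation}
\boxed{\,N^2-6N^{3/2}-16N\;\le\;\nu_{\max}(N)\;\le\;(N-1)^2\,}
\label{main}
\end{equation}
and that every integer whose modulus does not exceed the left-hand side occurs. Hence $\nu_{\max}(N)/N^2\to1$. The value found in Ref.~\cite{GGL} is optimal for two flavors, whereas the Hofstadter mapping reaches only half of what is possible for many flavors.

In Section~\ref{upper}, we derive the upper bound. In Section~\ref{lower}, we construct insulators that match it to leading order, leaving some algebra to the Appendix. In Section~\ref{simple}, we apply the same strategy to a simpler model, which already exceeds the Hofstadter value for four flavors.

\section{A bound on the Chern number of non-Abelian square lattices}
\label{upper}

We shall express $2\nu$ as the signature of a Hermitian form, that is, the number of its positive eigenvalues minus the number of its negative ones. We then limit this signature by finding subspaces on which the form vanishes. This last step is classical in real algebraic geometry and is also used in Ref.~\cite{ACJ}, for a different form.

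\subsection{Transfer matrices and the doubled model}

Write $H(z,w)=Uz+U^\dagger z^{-1}+B(w)$, with $B=F+Vw+V^\dagger w^{-1}$ and $w=e^{ik_y}$. Let $e$ be the first basis vector, and let $N\ge2$ (for $N=1$, $\nu=0$). Small perturbations do not change $\nu$. We may thus assume that $U$ and $V$ are invertible and that, for all $z\neq0$ and $|w|=1$,
\begin{equation}
H(z,w)u=0 \ \text{ and }\ e^\dagger u=0\quad\Longrightarrow\quad u=0.
\label{generic}
\end{equation}
Indeed, for $|z|=1$ this follows from the gap. For $|z|\ne1$, the map $U\mapsto Uz+U^\dagger z^{-1}$ is a real-linear bijection. Condition \eqref{generic} fails when the last $N-1$ columns of $H(z,w)$ are dependent, which is a condition of real codimension four on $U$. Since $(z,w)$ has three real parameters, the bad matrices $U$ have measure zero.

Consider the doubled insulator $\hat H=H\oplus(-H^T)$, with matrices $\hat U$ and $\hat B$. The filled states of $-H^T$ are the complex conjugates of the empty states of $H$, so $\hat H$ has Chern number $2\nu$. At fixed $w$, the solutions of
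\begin{equation}
\hat U\psi_{j+1}+\hat B\psi_j+\hat U^\dagger\psi_{j-1}=0
\end{equation}
form a space of dimension $4N$, with coordinates $(\psi_0,\psi_1)$. The shift $(T\psi)_j=\psi_{j+1}$ preserves the non-degenerate current form
\begin{equation}
I(\phi,\psi)=i\bigl(\phi_0^\dagger\hat U\psi_1-\phi_1^\dagger\hat U^\dagger\psi_0\bigr).
\end{equation}
A subspace of dimension $2N$ on which $I$ vanishes is called Lagrangian. With $\psi^\pm=\hat U\psi_1\pm i\psi_0$, one has $|\psi^+|^2-|\psi^-|^2=-2I(\psi,\psi)$. A basis of a Lagrangian subspace therefore gives two invertible $2N\times2N$ matrices $\Psi^\pm$, and $S=\Psi^+(\Psi^-)^{-1}$ is unitary and independent of the basis. The \emph{Maslov index} of a loop of Lagrangian subspaces is the winding number of $\det S$.

Because of the gap, $T$ has no eigenvalue of modulus one. The solution space splits into the Lagrangian subspaces $\Lambda_<$ and $\Lambda_>$ of solutions decaying to the right and to the left. We use the bulk-edge correspondence in the following form (Theorem~2 of Ref.~\cite{ASV}): for a nearest-neighbor insulator with invertible hopping matrices, the Maslov index of $w\mapsto\Lambda_<(w)$ equals the Chern number of the filled bands, up to a sign fixed by conventions. Here it equals $\pm2\nu$.

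\subsection{Replacing the decaying solutions by polynomial ones}

Any continuous loop $\Gamma(w)$ of $T$-invariant Lagrangian subspaces has the same index. To see this, decompose $\Gamma=\Gamma_<\oplus\Gamma_>$ inside $\Lambda_<\oplus\Lambda_>$. Both summands vary continuously with $w$. Define $\iota:\Lambda_<\to\Lambda_>$ by $I(\phi,\iota\psi)=i\langle\phi,\psi\rangle$ for $\phi,\psi\in\Lambda_<$, using the standard scalar product of the coordinates. Since $\Gamma_>$ is the annihilator of $\Gamma_<$ in $\Lambda_>$, it equals $\iota(\Gamma_<^\perp)$, the complement being taken in $\Lambda_<$. The subspaces
\[
\Gamma_<\oplus\{\cos\theta\,\psi+\sin\theta\,\iota\psi:\ \psi\in\Gamma_<^\perp\},\qquad 0\le\theta\le\pi/2,
\]
are Lagrangian and deform $\Lambda_<$ into $\Gamma$.

The doubling provides such a loop with a polynomial basis. Let $G_j$ solve $UG_{j+1}+BG_j+U^\dagger G_{j-1}=0$, with $G_0=0$ and $G_1=U^{-1}$. The series $\sum_{j>0}G_jz^{-j}$ and $-\sum_{j<0}G_jz^{-j}$ are the expansions of $H(z,w)^{-1}$ at $z=\infty$ and $z=0$. The corresponding solution for $-H^T$ is thus $-G_j^T$, and
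\begin{equation}
\chi_j=(G_je,\,-G_j^Te)
\end{equation}
solves the doubled problem. It satisfies
\[
I(\chi,T^j\chi)=-i\,(e^TG_je-e^TG_j^Te)=0 .
\]
Hence $I$ vanishes on the span $\Gamma$ of all translates of $\chi$, and $\dim\Gamma\le2N$.

On the other hand, the translates of $(G_je)_j$ span all $2N$ solutions of the undoubled problem. Otherwise their annihilator under the current form, which consists of the solutions with $e^\dagger\psi_j=0$ for all $j$, would be non-zero. Being shift-invariant, it would contain a solution $z^ju$, contradicting Eq.~\eqref{generic}. It follows that any $2N$ consecutive translates of $\chi$ are independent, and $\Gamma$ is Lagrangian.

We take as columns the translates with coordinates $(\chi_j,\chi_{j+1})$, for $-N\le j\le N-1$. By the recursion, $\chi_j$ only involves powers $w^l$ with $|l|\le|j|-1$. We multiply column $j$ by $w^{d_j}$, where $d_j=\max(|j|,|j+1|)-1$. It becomes a polynomial of degree at most $2d_j$, and
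\begin{equation}
D=\sum_j2d_j=2N(N-1).
\end{equation}

\subsection{The Chern number as a signature}

On square-integrable functions $f(w)\in\mathbb C^{2N}$, let $\Pi$ project onto negative powers of $w$, and define
\begin{equation}
Q(f)=\|\Pi\Psi^+f\|^2-\|\Pi\Psi^-f\|^2=\|(1-\Pi)\Psi^-f\|^2-\|(1-\Pi)\Psi^+f\|^2 .
\end{equation}
The two expressions agree because $S$ is unitary. The first ignores the non-negative powers in the component $f_j$, and the second ignores its powers below $-2d_j$. Thus $Q$ is a Hermitian form in $D$ Fourier coefficients.

In the variable $\Psi^-f$, this form is represented by the finite-rank operator $A=S^\dagger\Pi S-\Pi$. As for any difference of projections \cite{ASS}, $A$ anticommutes with $A'=1-\Pi-S^\dagger\Pi S$, and $A^2+A'^2=1$. Its eigenvalues other than $0,\pm1$ therefore come in opposite pairs, so its signature equals its trace. With $S=\sum_lS_lw^l$, the trace in the Fourier basis is
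\[
\mathrm{Tr}\,A=-\sum_l l\,\mathrm{tr}\,(S_l^\dagger S_l)=-\frac1{2\pi i}\oint\mathrm{tr}\,(S^\dagger dS).
\]
This is minus the Maslov index of $\Gamma$. The signature of $Q$ is therefore $\pm2\nu$.

Now take $f=w^{-1}f^{(0)}$, with $f^{(0)}$ constant. Then $Q(f)=-2I(\psi,\psi)$, where $\psi$ is the combination of the columns at $w=0$ with coefficients $f^{(0)}$. At $w=0$, the $N-1$ columns with $j\ge1$ have $\psi_0=0$, and the $N-1$ columns with $j\le-2$ have $\psi_1=0$. The form $I$ vanishes on the span of each group. We obtain a subspace of dimension $2(N-1)$ on which $Q$ is block off-diagonal, and so has signature zero. Restricting a form changes its signature by at most the codimension. Hence $2|\nu|\le D-2(N-1)$, that is,
\begin{equation}
|\nu|\le(N-1)^2 .
\end{equation}

\section{Large Chern numbers from crossing Fermi lines}
\label{lower}

The idea is to divide the flavors into $p$ groups of size $2n$, each with its own weakly gapped Fermi line. These lines cross at $2p(p-1)$ points. We shall design couplings for which each crossing contributes about $2n^2$ to $\nu$, giving a total close to $(2np)^2$.

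\subsection{Gap closings and junctions}

We use the standard counting of Chern numbers transferred at gap closings \cite{Bellissard}. Consider a continuous family of Hermitian matrices on a solid $\Omega\times[s_0,s_1]$, where $\Omega$ is a compact oriented surface. Suppose it is invertible on the boundary of the solid. Its \emph{charge} is the Chern number of its negative eigenspace on that boundary. For closed $\Omega$, this is the final Chern number minus the initial one. The following rules apply.
\begin{itemize}
\item The charge is unchanged by deformations that preserve invertibility on the boundary, and by congruences $A\to g^\dagger Ag$ with $g$ continuous and invertible. It adds under direct sums and changes sign under complex conjugation.
\item It vanishes if the family is invertible in the whole solid. It is thus the sum of the charges of disjoint pieces that contain all singular points.
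\item A diagonal block that is invertible in the whole solid can be eliminated, by passing to the Schur complement. This follows from the first two rules.
\item For $\boldsymbol d\cdot\boldsymbol\sigma$, the charge is the degree of $\boldsymbol d/|\boldsymbol d|$, up to a fixed sign. A non-degenerate zero of $\boldsymbol d$, or Weyl point, counts $\pm1$ according to its Jacobian.
\end{itemize}

Let $\tau$ and $a$ be Hermitian matrices such that $\tau$ and all $x\tau+a$, $x\in\mathbb R$, are invertible. We call
\begin{equation}
K_m(x,y)=\begin{pmatrix}x\tau+a&m\\ m^\dagger&y\tau+a\end{pmatrix}
\label{junction}
\end{equation}
a \emph{junction} if it is invertible for all real $x,y$. Since $\|(x\tau+a)^{-1}\|\le C/(1+|x|)$, the matrix \eqref{junction} is invertible whenever $(1+|x|)(1+|y|)>C^2\|m\|^2$. We may then define the \emph{index} $\gamma(m)$ of a junction as the charge of $K_{sm}$, $0\le s\le1$, over a large square. Any other path of couplings from $0$ to $m$ gives the same value. By congruence, $\gamma(-m)=\gamma(m)$. If $\tau$ and $a$ are real, then $\gamma(\bar m)=-\gamma(m)$, and the straight path from $\bar m$ to $m$ has charge $2\gamma(m)$.

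\subsection{Mapping junctions to a nearest-neighbor model}

Choose $1/2<b_1<\dots<b_p<1$ and set
\begin{equation}
h_j(\bk)=\cos k_y-2b_j\cos k_x+b_j^2 .
\label{lines}
\end{equation}
For $j<l$, the lines $h_j=0$ and $h_l=0$ meet where $\cos k_x=(b_j+b_l)/2$ and $\cos k_y=b_jb_l$. These are four points, with $(\sin k_x,\sin k_y)=(\pm q_x,\pm q_y)$ for some $q_x,q_y>0$ depending on the pair. No third line passes through them. The Jacobian of $(h_j,h_l)$ there is $J=2(b_l-b_j)\sin k_x\sin k_y\ne0$.

Define a Hermitian block matrix by
\begin{equation}
H_{jj}=h_j\,\tau+\lambda\,a(\bk),\qquad H_{jl}=\lambda\,m_{jl}(\bk)\quad(j<l).
\label{blocks}
\end{equation}
It has the form \eqref{model} if $a$ and $m_{jl}$ are linear combinations of $1$, $\sin k_x$ and $\sin k_y$. Assume that $\tau$ is invertible, and that $x\tau+a(\bk)$ is invertible for all real $x$ when $\bk$ lies on one of the lines. Assume also that $\tau$, $a(\bk)$ and $m_{jl}(\bk)$ define a junction at each crossing of lines $j$ and $l$. Then, for all small $\lambda>0$, $H$ is an insulator with
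\begin{equation}
\nu(H)=\sum_j\nu(H_{jj})+\sum_{\text{crossings}}\mathrm{sign}(J)\,\gamma .
\label{sumrule}
\end{equation}

To prove this, multiply the off-diagonal blocks by $s\in[0,1]$, and multiply block row and block column $j$ by $(h_j^2+\lambda^2)^{-1/4}$. With $x_j=h_j/\lambda$, the blocks become
\[
\frac{x_j\tau+a(\bk)}{(1+x_j^2)^{1/2}}\qquad\text{and}\qquad\frac{s\,m_{jl}(\bk)}{(1+x_j^2)^{1/4}(1+x_l^2)^{1/4}} .
\]
The diagonal blocks have inverses bounded uniformly in $\bk$ and in small $\lambda$. Near the line $h_j=0$ this follows by compactness, and elsewhere $|x_j|$ is large. There is thus a large $R$, independent of $\lambda$, such that the matrix is invertible unless $|x_j|,|x_l|<R$ for some pair $j<l$. For small $\lambda$, these regions are disjoint neighborhoods of the crossings. Each is a square in the coordinates $(x_j,x_l)$, oriented by $\mathrm{sign}(J)$.

On such a square, the remaining groups are coupled with strength $O(\lambda^{1/2})$, and we eliminate them. As $\lambda\to0$, what is left converges uniformly to a family congruent to $K_{sm}(x_j,x_l)$. For small $\lambda$ it is therefore invertible at $s=1$ and has charge $\mathrm{sign}(J)\gamma$. Adding the charges gives Eq.~\eqref{sumrule}.

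\subsection{Realizing junctions with a large index}
\label{bigjunction}

Fix an even $n\ge2$ and put $\delta=(n-1)^2$. We show that, for one pair of real $2n\times2n$ matrices $\tau$ and $a$, there are junctions with every integer index in the range
\begin{equation}
|\gamma|\le2\delta+n-1=(n-1)(2n-1).
\label{range}
\end{equation}
We start from a metal with one Fermi line and $\delta$ Dirac points, all on a single rational curve, and couple it to its negative. Each Dirac point then contributes twice: once through its mass, and once through a pole that it creates in the gap function on the Fermi line. Rational curves whose nodes are all isolated real points are known from the theory of Harnack curves \cite{KO}. Their use by Blekherman, Smith and Velasco to obtain sharp bounds on sums of squares \cite{BSV} suggested this construction.

\emph{The metal.} For a generic $c>0$, let
\begin{equation}
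X(t)=\frac1{c+t^n},\qquad Y(t)=\frac1{c+g(t)^n},\qquad g(t)=\frac{1+t}{1-t}.
\end{equation}
The $n$ poles $\alpha$ of $X$ and the $n$ poles $\beta$ of $Y$ are distinct, simple and non-real. Let $v(t)\in\mathbb C^{2n}$ list a basis of the span of the functions $1/(t-\beta)$, followed by a basis of the span of the $1/(t-\alpha)$. We choose these bases real for real $t$. A matrix $M$ is determined by the function $M[t,t']=v(t)^TMv(t')$. We use the classical B\'ezout matrix of the curve $(X,Y)$,
\begin{equation}
M(x,y)[t,t']=\frac{[x-X(t)][y-Y(t')]-[x-X(t')][y-Y(t)]}{t-t'},
\label{bezout}
\end{equation}
and we abbreviate $M(t)=M(X(t),Y(t))$. Its properties, proved in the Appendix, are as follows.

\medskip
\noindent(A) In suitable bases, $M$ is real and has the block form \eqref{junction}, with $n\times n$ matrices $\tau_0,a_0,m_0$ such that $\tau_0$ and all $x\tau_0+a_0$, $x\in\mathbb R$, are invertible. On the real plane, $M$ is singular only on the following sets.
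\begin{itemize}
\item A smooth closed line, traced once by $(X(t),Y(t))$ for $t\in\mathbb R\cup\{\infty\}$. On it, one eigenvalue $\rho$ vanishes, with non-zero gradient and eigenvector $v(t)/|v(t)|$.
\item A set of $\delta$ isolated points $(x_i,y_i)=(X(t_i),Y(t_i))$, with $\mathrm{Im}\,t_i>0$. The kernel there has the basis $v(t_i),v(\bar t_i)$. Moreover $M[\bar t_i,t_i]=0$, and $\zeta=M[t_i,t_i]$ is an invertible real-linear function of $(x-x_i,y-y_i)$.
\end{itemize}

\emph{The perturbation.} Call a Hermitian matrix $W$ on $\mathbb C^{2n}\otimes\mathbb C^2$ \emph{admissible} if it only connects the $\alpha$ block with the $\beta$ block. For admissible $W_1$ and $W_2$, the matrix
\begin{equation}
K=M\otimes\sigma_z+\epsilon W_1+\epsilon^2W_2
\label{K}
\end{equation}
has the form \eqref{junction}, with $\tau=\tau_0\otimes\sigma_z$ and $a=a_0\otimes\sigma_z$. The expression $W[t,t']$ now denotes a $2\times2$ matrix. The Appendix establishes two further properties.

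\medskip
\noindent(B) For any Hermitian $2\times2$ matrices $P_i,P_i'$, there is an admissible $W_1$ with
\begin{equation}
W_1[t,t]\equiv0,\qquad W_1[\bar t_i,t_i]=P_i,\qquad W_1[t_i,\bar t_i]=P_i' .
\label{masses}
\end{equation}

\noindent(C) Given this $W_1$, consider the second-order term
\begin{equation}
\varphi(t)=W_2[t,t]-\bigl(W_1\,(M(t)^-\otimes\sigma_z)\,W_1\bigr)[t,t],
\label{phi}
\end{equation}
where $M^-$ is any generalized inverse, $MM^-M=M$. An admissible $W_2$ can make $\varphi$ equal to any rational matrix function that is Hermitian for real $t$, is $O(t^{-2})$ at infinity, has only simple poles, all among $t_i,\bar t_i,\alpha,\beta$, and satisfies
\begin{equation}
\mathop{\mathrm{Res}}_{t=t_i}\varphi=-P_i'\sigma_zP_i/\kappa_i .
\label{residue}
\end{equation}
The constants $\kappa_i\ne0$ depend only on the curve.

\medskip
\emph{Choosing the gap function.} Let $z_1,\dots,z_{\delta+n}$ be the points $t_i$ together with the $n$ poles $\alpha,\beta$ in the upper half-plane. For an integer $L$ with $1\le L\le\delta+n-1$, set
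\begin{equation}
\Delta(t)=\frac{(t+i)^{L-1}(t-i)^{\delta+n-1-L}}{\prod_r(t-z_r)} .
\end{equation}
The function $\Delta/|v|^2$ is continuous and non-zero on $\mathbb R\cup\{\infty\}$. Counting zeros and poles on each side of the real axis shows that its winding number is $-L$. We wish to approximate $\varphi_0=\Delta\sigma_++\mathrm{h.c.}$, where $\sigma_+=|{\uparrow}\rangle\langle{\downarrow}|$. Its residue at $t_i$ is $r_i\sigma_+$, with $r_i$ the residue of $\Delta$.

Choose \emph{arbitrary} signs $\eta_i=\pm1$ and take
\[
P_i'=-\eta_i\bigl(\mu|{\uparrow}\rangle\langle{\uparrow}|+\mu'\bigr),\qquad
P_i=\eta_i\bigl(|u_i\rangle\langle u_i|+\mu'\bigr),\qquad
|u_i\rangle=|{\downarrow}\rangle+\frac{\kappa_ir_i}{\mu}|{\uparrow}\rangle,
\]
with $\mu,\mu'>0$. The matrices $P_i$ and $P_i'$ are definite, with opposite signs. The residue \eqref{residue} does not depend on $\eta_i$. It equals $r_i\sigma_++E_i$, where $E_i$ is as small as we wish if $\mu$ is large and $\mu'$ is then taken small. By (C), for a fixed pole $\alpha_0$, we can arrange that on the real axis
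\[
\varphi=\varphi_0+\sum_i\Bigl[E_i\Bigl(\frac1{t-t_i}-\frac1{t-\alpha_0}\Bigr)+\mathrm{h.c.}\Bigr].
\]
Since $(1+t^2)|\Delta|$ is bounded below, small $E_i$ ensure that
\begin{equation}
\|\varphi(t)-\varphi_0(t)\|\le|\Delta(t)|/2\qquad\text{for all real }t.
\label{close}
\end{equation}
We now fix $W_1$ and $W_2$, and compute the charge of $K_s=\mathrm{Re}\,K+is\,\mathrm{Im}\,K$, $-1\le s\le1$, with real and imaginary parts taken entrywise. Surround the isolated points by small disks and the Fermi line by a thin annulus. For small $\epsilon>0$, $K_s$ is invertible outside them.

\emph{Contribution of a Dirac point.} On a disk, we eliminate a fixed complement of the kernel of $M(x_i,y_i)$. By (A), this leaves
\begin{equation}
\begin{pmatrix}\epsilon P(s)&\bar\zeta\sigma_z\\ \zeta\sigma_z&\epsilon P'(s)\end{pmatrix}+O\bigl((\epsilon+|\zeta|)^2\bigr),
\end{equation}
where $(P,P')$ runs linearly from $(\bar P_i',\bar P_i)$ at $s=-1$ to $(P_i,P_i')$ at $s=1$. At $s=\pm1$, the leading term is invertible for all $\epsilon>0$, because its Schur complement $\epsilon P'-|\zeta|^2\sigma_zP^{-1}\sigma_z/\epsilon$ is definite. It is also invertible for $\epsilon=0$, $\zeta\ne0$. By homogeneity, its singular values exceed a constant times $\epsilon+|\zeta|$. On the rim of the disk, the same holds for all $s$ when $\epsilon$ is small.

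Hence $K$ is invertible on a small enough disk, and the remainder does not affect the charge. We can deform $(P(s),P'(s))$ linearly into $(\eta_is,-\eta_is)$, since this preserves definiteness at $s=\pm1$. The result is two Weyl points, related by $\zeta\to-\zeta$ and thus of equal charge. The disk has charge $\pm2$, with a sign that we control through $\eta_i$.

\emph{Contribution of the Fermi line.} On the annulus, we use the coordinates $(t,\rho)$ and eliminate the other eigenspaces of $M$. The remaining real eigenvector may change sign around the annulus, which has no effect on Chern numbers. The first-order term vanishes at $\rho=0$, by Eq.~\eqref{masses}. We are left with
\begin{equation}
\rho\,\sigma_z+\epsilon^2\varphi^{(s)}(t)/|v(t)|^2+O(\epsilon|\rho|+\epsilon^3),
\end{equation}
where $\varphi^{(s)}/|v|^2$ is bounded, $\varphi^{(1)}=\varphi$ and $\varphi^{(-1)}=\bar\varphi$. Compare this with
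\[
\rho\,\sigma_z+\epsilon^2\bigl(\mathrm{Re}\,\Delta\,\sigma_x-s\,\mathrm{Im}\,\Delta\,\sigma_y\bigr)/|v|^2 .
\]
At $s=\pm1$, the singular values of the latter are $(\rho^2+\epsilon^4|\Delta|^2/|v|^4)^{1/2}$. By Eq.~\eqref{close}, they exceed the norm of the difference between the two matrices when $\epsilon$ is small. On the edges of the annulus, $\rho\sigma_z$ dominates for all $s$. So $K$ is invertible on the annulus, and the two families have the same charge.

In the second family, $\boldsymbol d/|\boldsymbol d|$ passes from near one pole of the sphere to near the other across the annulus. Along the annulus it turns $L$ times, in opposite senses at $s=1$ and $s=-1$. The charge is $\pm2L$, with a sign independent of $L$ and of the $\eta_i$. This is the usual winding rule for weakly paired Fermi surfaces (see, e.g., Ref.~\cite{Poon}).

\medskip
We conclude that $K$ is a junction. Its index is half the total charge,
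\begin{equation}
\gamma=\pm\Bigl(L+\sum_{i=1}^\delta\eta_i'\Bigr),\qquad1\le L\le\delta+n-1,
\end{equation}
where the signs $\eta_i'=\pm1$ are arbitrary. The bracket takes every integer value from $0$ to $2\delta+n-1$. Complex conjugation supplies the opposite values, which proves Eq.~\eqref{range}.

\subsection{Reaching the optimal growth}

We insert these constant real matrices $\tau$ and $a$ in Eq.~\eqref{blocks}. The diagonal blocks are real, so their Chern numbers vanish. For each pair $j<l$, we pick two junction couplings $m^\pm_{jl}$ and set
\begin{equation}
m_{jl}(\bk)=\frac12\Bigl(\frac{\sin k_x}{q_x}+\frac{\sin k_y}{q_y}\Bigr)m^+_{jl}
+\frac12\Bigl(\frac{\sin k_x}{q_x}-\frac{\sin k_y}{q_y}\Bigr)m^-_{jl}.
\end{equation}
This nearest-neighbor coupling equals $\pm m_{jl}^+$ at the two crossings with $J>0$, and $\pm m_{jl}^-$ at the two with $J<0$. Since $\gamma(-m)=\gamma(m)$, Eq.~\eqref{sumrule} gives
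\[
\nu=2\sum_{j<l}\bigl[\gamma(m^+_{jl})-\gamma(m^-_{jl})\bigr].
\]
To summarize, for even $n\ge2$ and any $p\ge2$, a model with $2np$ flavors realizes each even integer in the range
\begin{equation}
|\nu|\le2p(p-1)(n-1)(2n-1).
\label{finite}
\end{equation}
For instance, $n=p=4$ gives $\nu=504$ with $32$ flavors, where the Hofstadter mapping gives $480$.

The odd integers are obtained by adding a decoupled two-flavor insulator with $\nu=\pm1$ \cite{GGL}. Any further flavors can be left decoupled and empty. Given $N>64$, choose the even integer $n$ with $\sqrt N/2\le n<\sqrt N/2+2$, and take $p=\lfloor(N-2)/(2n)\rfloor\ge2$. The right-hand side of Eq.~\eqref{finite} is then at least
\[
(N-2-2n)(N-2-4n)\Bigl(1-\frac3{2n}\Bigr)\ \ge\ N^2-(4+6n)N-\frac{3N^2}{2n}\ \ge\ N^2-6N^{3/2}-16N .
\]
For $N\le64$, the last expression is not positive. This completes the proof of Eq.~\eqref{main} and of the statement that follows it.

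\section{A simpler model for an even number of flavors}
\label{simple}

For a few flavors, it is better to use groups of size two. Let $N=2p$, and consider Eq.~\eqref{blocks} with
\begin{equation}
\tau=\sigma_z,\qquad a(\bk)=\sin k_x\,\sigma_x+\sin k_y\,\sigma_y,\qquad
m_{jl}(\bk)=q+i\eta\Bigl(\frac{q_x}{q_y}\sin k_y\,\sigma_x+\frac{q_y}{q_x}\sin k_x\,\sigma_y\Bigr),
\label{explicit}
\end{equation}
where $q=(q_x^2+q_y^2)^{1/2}$ and $\eta=\pm1$. Each diagonal block is a two-band model of the Qi-Wu-Zhang type \cite{QWZ}. The matrix $a$ vanishes at the four points with $k_x,k_y\in\{0,\pi\}$. The mass $h_j$ is negative at $(0,\pi)$ and positive at the other three. All $p$ blocks therefore have the same Chern number $\pm1$, and $x\tau+a$ is invertible on the Fermi lines.

At a crossing, $m_{jl}=q+i\eta'a$, with $\eta'=\eta\,\mathrm{sign}(J)$. Rescaling by $q$ and rotating the spin about $z$, we may take $a=\sigma_x$ and $m=1+i\eta'\sigma_x$. Eliminating the first block of $K_{sm}$ leaves $\boldsymbol d\cdot\boldsymbol\sigma$, with
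\begin{equation}
\boldsymbol d=\Bigl(1-\frac{2s^2}{1+x^2},\ \frac{2\eta's^2x}{1+x^2},\ y\Bigr).
\end{equation}
Its only zero is a Weyl point at $x=y=0$, $s=1/\sqrt2$, whose charge is proportional to $\eta'$. Each crossing is thus a junction, and $\mathrm{sign}(J)\gamma$ has the same value $\pm1$ at all $2p(p-1)$ crossings. We choose $\eta$ so that this sign agrees with that of the blocks. For small $\lambda>0$, Eq.~\eqref{sumrule} yields
\begin{equation}
|\nu|=p+2p(p-1)=N(N-1)/2 .
\end{equation}
For $N=4$, $6$ and $10$, this gives $|\nu|=6$, $15$ and $45$, against the Hofstadter values $4$, $12$ and $40$. The last two cases match the numbers of nuclear spin states of $^{173}$Yb and $^{87}$Sr.

\section{Conclusion}

We have shown that nearest-neighbor hopping of $N$ flavors on a square lattice allows Chern numbers up to $N^2-O(N^{3/2})$, with no integer missing below that value, and never beyond $(N-1)^2$. The leading coefficient is thus exactly one. Our bounds do not fix the exact value of $\nu_{\max}(N)$ for $N\ge3$, nor the true order of the correction.

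These results concern the tight-binding models, and we have not addressed their implementation. The insulators of Section~\ref{lower} rely on several nested small parameters, and we give no estimate of their gaps. The model of Section~\ref{simple} has explicit hopping matrices and a single small parameter. It is the natural candidate for extending the laser-assisted scheme of Ref.~\cite{GGL}, although it requires couplings between all groups of flavors.

\section*{Appendix: The rational curve and its perturbations}

\subsection*{The double points}

Let $Z$ be the set of ordered pairs $t\ne t'$ on the Riemann sphere with $t^n=t'^n$ and $g(t)^n=g(t')^n$. Neither entry can be $0$, $\infty$ or $\pm1$. Each pair satisfies
\begin{equation}
t'-\omega t=0,\qquad(1+t')(1-t)-\omega'(1+t)(1-t')=0
\label{labels}
\end{equation}
for unique $n$th roots of unity $\omega,\omega'\ne1$. For given labels $\omega,\omega'$, this is a non-trivial equation of degree at most two in $t$. Hence $|Z|\le2\delta$.

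For $1\le j,l\le n-1$, the ray $\arg t=\pi j/n$ crosses the circular arc $\arg g(t)=\pi l/n$, which joins $-1$ to $1$ in the upper half-plane. The crossing is transverse, since the ray starts inside the circle. This defines $\delta$ points $t_i$ at which $t^n$ and $g^n$ are both real. The pairs $(t_i,\bar t_i)$ and $(\bar t_i,t_i)$ therefore exhaust $Z$.

We choose $c>0$ so that $-c$ differs from all $t_i^n$ and $g(t_i)^n$. No pole of $X$ or $Y$ then belongs to a pair in $Z$. In particular, the two functions have no common pole, and the $n$ values $X(\beta)$ are distinct. These values are non-real, because $\bar\beta\neq\beta$ is also a pole. With dots denoting derivatives, transversality means that
\begin{equation}
\kappa_i=\dot X(t_i)\dot Y(\bar t_i)-\dot Y(t_i)\dot X(\bar t_i)\ne0 .
\label{kappa}
\end{equation}

\subsection*{Proof of (A)}

The functions of the form $M[t,t']$ are the polynomials of degree at most $2n-1$ in each variable, divided by $\Theta(t)\Theta(t')$, where $\Theta=\prod(t-\alpha)\prod(t-\beta)$. The right-hand side of Eq.~\eqref{bezout} is of this type, and it defines a real symmetric matrix. The term in $xy$ cancels. The coefficient of $x$ is
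\[
\frac{Y(t)-Y(t')}{t-t'}=-\sum_\beta\frac{\mathrm{Res}_\beta Y}{(t-\beta)(t'-\beta)},
\]
which is an invertible matrix on the $\beta$ block. Likewise, the coefficient of $y$ is invertible on the $\alpha$ block. So $M$ has diagonal blocks $x\tau_1+a_1$ and $y\tau_2+a_2$, and a constant off-diagonal block.

Equation \eqref{bezout} gives $M(t)v(t)=0$. Taking the residue of the first block row at $\beta$ shows that the roots of $\det(x\tau_1+a_1)$ are the $X(\beta)$. They are simple and non-real. The roots for the second block are the $Y(\alpha)$. The two sets coincide, because the involution $t\mapsto(t+1)/(t-1)$ exchanges $X$ and $Y$ for even $n$.

For either block, the null vectors $u_r$ at the roots $r$ form a basis. They can be normalized so that $u_{\bar r}=\bar u_r$ and $u_r^T(x\tau_j+a_j)u_{r'}=(x-r)\delta_{rr'}$. The map matching the two bases is real. A real change of basis therefore makes the two pairs $(\tau_j,a_j)$ equal, as required in Eq.~\eqref{junction}.

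The map $t\mapsto(X,Y)$ is one-to-one apart from $Z$, and $X$ and $Y$ have degree $n$. Its image thus has an irreducible equation of degree $n$ in each variable. The polynomial $\det M$ vanishes on this image and has the same degrees, with leading term $x^ny^n\det\tau_1\det\tau_2$. It is therefore that equation, up to a constant.

The critical points of $X$ are $0,\infty$, and those of $Y$ are $\pm1$. So the curve is smooth, except for $\delta$ ordinary nodes. At a smooth point, $\det M$ has non-zero gradient and the kernel is one-dimensional. At a node, $\det M$ vanishes to order two, so the independent vectors $v(t_i),v(\bar t_i)$ span the kernel. A real point with non-real parameter $t$ gives $(t,\bar t)\in Z$, and is a node. Real parameters give an embedded closed line, which is bounded because $0\le X,Y\le1/c$.

Finally, Eq.~\eqref{bezout} gives $M[\bar t_i,t_i]=0$ and
\begin{equation}
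M[t_i,t_i]=(x-x_i)\dot Y(t_i)-(y-y_i)\dot X(t_i),
\label{zeta}
\end{equation}
which is an invertible real-linear function by Eq.~\eqref{kappa}.

\subsection*{Proof of (B)}

Fix a pair in $Z$. Multiply together the left-hand sides of Eq.~\eqref{labels} for the $n-2$ other values of $\omega$ and the $n-2$ other values of $\omega'$. Multiply also by $t-t'$, and by a linear factor in $t$ vanishing at the other pair with the same labels. The product has degree at most $2n-2$ in each variable. It vanishes on the diagonal $t=t'$ and at every pair in $Z$ except the chosen one. Combining these products and dividing by $\Theta(t)\Theta(t')$ gives a matrix $W$ satisfying Eq.~\eqref{masses}.

Expand $W[t,t']$ in the functions $1/[(t-z)(t'-z')]$, where $z,z'$ run over the poles $\alpha,\beta$. The terms with $z=z'$ are absent, since $W[t,t]=0$ has no double pole. For $\beta\ne\beta'$, partial fractions give
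\[
\frac{X(t)-X(t')}{(t-\beta)(t'-\beta')}=\frac{X(\beta)-X(\beta')}{(t-\beta)(t'-\beta')}+\text{terms with one pole of $X$ and one of $Y$}.
\]
The left-hand side vanishes on $Z$ and on the diagonal, and $X(\beta)\ne X(\beta')$. Subtracting multiples of these functions removes the $\beta\beta$ block without affecting Eq.~\eqref{masses}. The $\alpha\alpha$ block is removed in the same way, using $Y$. Since $W^\dagger[t,t']=W[\bar t',\bar t]^\dagger$, the Hermitian part of the result still satisfies Eq.~\eqref{masses}. It is the required $W_1$.

\subsection*{Proof of (C)}

Write Eq.~\eqref{phi} as $\varphi=W_2[t,t]+\Sigma(t)$. At a smooth point, the range of $M(t)$ consists of the vectors $u$ with $v(t)^Tu=0$. Since $W_1[t,t]=0$, the vectors on both sides of $M(t)^-$ lie in this range. So $\Sigma$ does not depend on the generalized inverse. We may obtain the latter by inverting a submatrix of size $2n-1$. This shows that $\Sigma$ is rational, regular away from $t_i,\bar t_i,\alpha,\beta$, and $O(t^{-2})$ at infinity, where $v=O(1/t)$. It is Hermitian for real $t$.

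Near $t_i$, use a basis consisting of $v(t)$, $v(\bar t_i)$ and a fixed complement of the kernel of $M(t_i)$. The first row and column of the bilinear form $M(t)$ vanish. By the analog of Eq.~\eqref{zeta} at $\bar t_i$, the next diagonal entry is $\kappa_i(t-t_i)+O((t-t_i)^2)$. The other entries in its row and column are $O(t-t_i)$, and the last block is invertible. Hence we may take
\[
M(t)^-=\frac{v(\bar t_i)v(\bar t_i)^T}{\kappa_i(t-t_i)}+O(1).
\]
Thus $\Sigma$ has a simple pole at $t_i$, with the residue \eqref{residue}. By Hermiticity, it has the adjoint residue at $\bar t_i$.

Near a pole $\alpha$, the first diagonal block of $M(t)$ has an inverse of order $t-\alpha$. Its Schur complement is regular and has a one-dimensional kernel, also at $t=\alpha$, where $Y(\alpha)$ is a simple root. Block inversion gives an $M(t)^-$ whose second diagonal block is $O(1)$ and whose other blocks are $O(t-\alpha)$. As $W_1$ is admissible, the first block of $W_1v(t)$ is $O(1/(t-\alpha))$ and the second is $O(1)$. The same holds for $v(t)^TW_1$. So $\Sigma$ has at most a simple pole at $\alpha$, and similarly at each $\beta$.

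For a target $\varphi$ as in (C), the difference $\varphi-\Sigma$ thus has only simple poles at $\alpha,\beta$, and is $O(t^{-2})$. Its residues add to zero. It is therefore a combination of the functions $1/[(t-\alpha)(t-\beta)]$, and equals $W[t,t]$ for a block off-diagonal $W$. Since it is Hermitian on the real axis, the Hermitian part of $W$ is the required $W_2$.

\begin{thebibliography}{99}
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{Hatsugai} Y. Hatsugai, Phys. Rev. Lett. \textbf{71}, 3697 (1993).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
\bibitem{Osterloh} K. Osterloh, M. Baig, L. Santos, P. Zoller and M. Lewenstein, Phys. Rev. Lett. \textbf{95}, 010403 (2005).
\bibitem{GGL} N. Goldman, F. Gerbier and M. Lewenstein, J. Phys. B \textbf{46}, 134010 (2013); arXiv:1301.4959.
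\bibitem{BBG} R. Barnett, G. R. Boyd and V. Galitski, Phys. Rev. Lett. \textbf{109}, 235308 (2012); arXiv:1207.1728.
\bibitem{Yang} S. Yang, Z.-C. Gu, K. Sun and S. Das Sarma, Phys. Rev. B \textbf{86}, 241112(R) (2012).
\bibitem{Sticlet} D. Sticlet and F. Pi\'echon, Phys. Rev. B \textbf{87}, 115402 (2013).
\bibitem{Udagawa} M. Udagawa and E. J. Bergholtz, J. Stat. Mech. P10012 (2014).
\bibitem{Onishi} Y. Onishi and L. Fu, \emph{Fundamental bound on topological gap}, arXiv:2306.00078.
\bibitem{Prudencio} F. R. Prudencio, I. Souza and M. G. Silveirinha, \emph{Bounds on the topological charge of photonic systems}, arXiv:2606.21175.
\bibitem{ACJ} C. Arriagada Cort\'es and V. Juri\v{c}i\'c, \emph{Maximal Chern numbers from finite-range hopping}, arXiv:2609.31437.
\bibitem{ASV} J. C. Avila, H. Schulz-Baldes and C. Villegas-Blas, Math. Phys. Anal. Geom. \textbf{16}, 137 (2013); arXiv:1202.0537.
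\bibitem{ASS} J. Avron, R. Seiler and B. Simon, J. Funct. Anal. \textbf{120}, 220 (1994).
\bibitem{Bellissard} J. Bellissard, \emph{Change of the Chern number at band crossings}, arXiv:cond-mat/9504030.
\bibitem{KO} R. Kenyon and A. Okounkov, Duke Math. J. \textbf{131}, 499 (2006).
\bibitem{BSV} G. Blekherman, G. G. Smith and M. Velasco, \emph{Sharp degree bounds for sum-of-squares certificates on projective curves}, arXiv:1605.08330.
\bibitem{Poon} T. F. J. Poon and X.-J. Liu, \emph{From semimetal to chiral Fulde-Ferrell superfluids}, arXiv:1701.01992.
\bibitem{QWZ} X.-L. Qi, Y.-S. Wu and S.-C. Zhang, Phys. Rev. B \textbf{74}, 085308 (2006).
\end{thebibliography}

\end{document}
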